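\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\e}{\varepsilon}
\begin{document}

\begin{center}
{\LARGE\bf Bisected angles and maximal rank\\[2pt]
subsystems of hyperbolic root systems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\parbox{10.5cm}{\small
{\it Abstract.} A theorem of Tumarkin says that every decomposition of a
hyperbolic Coxeter simplex with crystallographic angles comes from a root
subsystem. We prove it without using the classification of decompositions.
The proof also shows that the statement needs a correction. It is always true
for simplices taken up to congruence. For simplices in a prescribed position
there is exactly one obstruction, which occurs only in dimension five.}
\end{center}

\section*{Introduction}

Throughout, a {\it simplex} is a Coxeter simplex of finite volume in
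$\mathbb H^n$, $n\ge2$, all of whose dihedral angles belong to
$\{\frac\pi2,\frac\pi3,\frac\pi4,\frac\pi6,0\}$. The reflections in the facets
of a simplex $F$ generate a group $W_F$. A {\it root system on $F$} is the root
system $\Delta$ of a symmetrizable hyperbolic Kac--Moody algebra whose simple
roots are outward normals to the facets of $F$. A root system
$\Delta_1\subset\Delta$ is a {\it root subsystem} if
$$
\alpha,\beta\in\Delta_1,\quad\alpha+\beta\in\Delta
\quad\Longrightarrow\quad\alpha+\beta\in\Delta_1.\leqno(*)
$$
Such subsystems describe regular subalgebras, as they do in Dynkin's
finite-dimensional theory~\cite{Dyn}.

A {\it decomposition} is a pair of simplices $(F,F_1)$ with
$W_{F_1}\subsetneq W_F$. Then $F_1$ is tiled by finitely many $W_F$-images of
$F$. The decomposition is {\it minimal} if no reflection group lies strictly
between the two groups. We call it {\it realizable} if some root system on
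$F_1$ is a root subsystem of some root system on $F$. (Equal groups have to be
left out. For them the only question is whether $F$ carries a root system, and
the triangle with angles $\frac\pi3,\frac\pi3,\frac\pi4$ does not.)

The main theorem of Tumarkin's paper \cite[Th.~2]{T} states that every
decomposition is realizable. Its proof starts from the lists of minimal
decompositions in \cite{F1,F2,KS}. It computes a sublattice for each entry, and
then examines the chains of minimal decompositions. The later paper \cite{FT}
relies on \cite{T} for subgroups of maximal rank, and we know of no other proof.

We look only at those dihedral angles of $F_1$ which are bisected by a mirror of
$W_F$. Each of them prescribes one arrow in the Dynkin diagram of $F$, and the
problem is to show that the prescriptions agree. They do agree, except in the
following situation. Call $(F,F_1)$ {\it exceptional} if $F_1$ has four facets
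$1,2,3,4$ such that
\begin{itemize}
\item the angles $(1,3)$ and $(2,4)$ equal $\frac\pi4$, and the other four
angles between these facets are right;
\item the angles $(1,2)$ and $(3,4)$ are bisected by mirrors of $W_F$.
\end{itemize}

In Section~\ref{smax} we express $(*)$ in terms of bisected angles and treat
minimal decompositions (Th.~\ref{max}). This recovers Theorems~1 and~3
of~\cite{T}. In Section~\ref{sall} we prove that a decomposition is realizable
if and only if it is not exceptional (Th.~\ref{main}). In Section~\ref{sexc} we
exhibit an exceptional decomposition. Thus \cite[Th.~2]{T} is false when read
literally, with the position of $F_1$ fixed. We then prove it for all
decompositions with $F_1$ taken up to congruence (Th.~\ref{full}). This reading
agrees with the introduction of \cite{FT}, where the Weyl groups are prescribed
up to isomorphism. We neither use nor reproduce the tables of~\cite{T}.

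Several ingredients are known. Condition (iv) of Lemma~\ref{crit} says that the
simple roots of $\Delta_1$ form a $\pi$-system in the sense of Dynkin. For its
relation to $(*)$ see \cite{FN}, \cite[Section~2]{FT} and \cite{HKV}.
Decomposed dihedral angles are already used in \cite[Lemma~1]{T} and
\cite[Section~2]{FT}. The implication (ii)$\to$(i) of Lemma~\ref{crit} holds
for all symmetrizable algebras by a theorem of Douglas~\cite{Dou}, whose proof
also uses the classical descent along root strings. Theorem~\ref{max} has an
analogue for finite root systems~\cite{DL}. Raghavan, Roy and
Viswanath~\cite{RRV} compare the root and coroot lattices of hyperbolic
$\pi$-systems in a similar way, and they use divisibility to exclude
subdiagrams. None of these results is assumed below.

\section{Maximal subgroups}\label{smax}

We work in a real vector space with a form $(\cdot|\cdot)$ of signature
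$(n,1)$. We write $|\alpha|^2=(\alpha|\alpha)$ and
$\alpha^\vee=2\alpha/|\alpha|^2$, and $r_\alpha$ is the reflection in
$\alpha$. A {\it mirror} always means a mirror of $W_F$.

Let $\Sigma(F)$ be the Coxeter diagram of $F$. We call its edges {\it simple,
double, triple} or {\it bold} according as the angle is
$\frac\pi3,\frac\pi4,\frac\pi6$ or $0$. Double and triple edges are
{\it multiple}. Bold edges occur only for $n=2$. The following facts are
standard (see~\cite{Hum}).
\begin{itemize}
\item[(D1)] $\Sigma(F)$ is connected and has $n+1$ nodes. Deleting one node
leaves an elliptic or a connected parabolic diagram, the latter exactly when
the opposite vertex is ideal. Deleting more nodes leaves an elliptic diagram.
\item[(D2)] A connected elliptic diagram is a tree. If it has a multiple edge,
then it is a path with no other multiple edge. If that edge is triple, there
are only two nodes.
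\end{itemize}

To put a root system on $F$ it suffices to choose the squared lengths of the
normals so that their ratio is $1$ along simple and bold edges, $2^{\pm1}$
along double edges and $3^{\pm1}$ along triple edges. Except on bold edges,
these ratios are also necessary. A root system $\Delta$ on $F$, with root
lattice $L$, has the following properties \cite[Prop.~5.1, 5.2, 5.10]{Kac}.
\begin{itemize}
\item[(R1)] The real roots are the $W_F$-images of the simple roots. Each
mirror is orthogonal to exactly one pair $\pm\alpha$ of them. The other roots
are precisely the nonzero $\alpha\in L$ with $|\alpha|^2\le0$.
\item[(R2)] If $\alpha\in\Delta$ and $\beta\in\Delta^{re}$, then
$(\alpha|\beta^\vee)\in\mathbb Z$. If this integer is positive and
$\alpha\ne\beta$, then $\alpha-\beta\in\Delta$.
\end{itemize}
In particular, if $F$ carries a root system, then any normals $u,v$ to mirrors
satisfy
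\begin{equation}\label{int}
\frac{4(u|v)^2}{|u|^2|v|^2}\in\mathbb Z.
\end{equation}
The vectors $\alpha^\vee$, $\alpha\in\Delta^{re}$, are the real roots of the
dual root system $\Delta^\vee$ on $F$. Its root lattice is denoted by $L^\vee$.

Let $(F,F_1)$ be a decomposition and let $\Delta$ be a root system on $F$. Let
$\beta_1,\dots,\beta_{n+1}\in\Delta$ be the outward normals to the facets of
$F_1$. They are the simple roots of a root system $\Delta_1$ on $F_1$, with
root lattice $L_1$. By (R1), $\Delta_1$ is contained in $\Delta$, and it is
the only root system on $F_1$ with this property. In the same way
$\Delta^\vee$ gives $\Delta_1^\vee$ and $L_1^\vee$.

Suppose that the angle $(i,j)$ of $F_1$ is {\it bisected}, that is, its
bisector is the mirror of a root $\gamma$. Then $r_\gamma\beta_i=\beta_j$, so
$|\beta_i|=|\beta_j|$. We call the angle {\it bad} for $\Delta$ if
$|\gamma|>|\beta_i|$.

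\begin{lemma}\label{crit}
For any decomposition and any root system $\Delta$ on $F$, the following are
equivalent:
\begin{itemize}
\item[\rm(i)] $\Delta_1=\Delta\cap L_1$;
\item[\rm(ii)] $\Delta_1$ is a root subsystem of $\Delta$;
\item[\rm(iii)] the pair $\Delta_1^{re}\subset\Delta^{re}$ satisfies $(*)$;
\item[\rm(iv)] $\beta_i-\beta_j\notin\Delta$ for all $i\ne j$;
\item[\rm(v)] no angle of $F_1$ is bad for $\Delta$.
\end{itemize}
\end{lemma}

\begin{proof}
The implications (i)$\to$(ii)$\to$(iii) are clear. The vector
$\beta_i-\beta_j$ has positive square and is not in $\Delta_1$, which gives
(iii)$\to$(iv).

(iv)$\to$(i). We first show that no root $\alpha=\sum k_i\beta_i$ in
$\Delta\cap L_1$ has coefficients of both signs. Take a counterexample with
$\sum|k_i|$ least, and split it into positive and negative parts,
$\alpha=\mu-\nu$. We have $(\mu|\nu)\le0$, and $|\mu|^2\ge0$ by (D1). These
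numbers cannot both vanish. Indeed, if $|\mu|^2=0$, then $\mu$ involves $n$ of
the $\beta_i$ and is orthogonal to them. Then $\nu$ is a multiple of the
remaining one, and $(\mu|\nu)\ne0$ because the form is nondegenerate.

Hence $(\alpha|\mu)>0$, so $(\alpha|\beta_i)>0$ for some $i$ with $k_i>0$. By
(R2), $\alpha-\beta_i$ is a root, and minimality forces $\mu=\beta_i$. The same
argument for $-\alpha$ gives $\nu=\beta_j$. This contradicts (iv).

Now let $\alpha\in\Delta\cap L_1$. If $|\alpha|^2\le0$, then
$\alpha\in\Delta_1$ by (R1). Otherwise we may assume that all $k_i\ge0$, and we
use induction on $\sum k_i$. Choose $i$ with $(\alpha|\beta_i)>0$. The
reflection $r_{\beta_i}$ lowers $k_i$ and keeps the other coefficients. So
either $\alpha=\beta_i$, or $r_{\beta_i}\alpha$ again has nonnegative
coefficients and lies in $\Delta_1$ by induction. In both cases
$\alpha\in\Delta_1$.

(iv)$\leftrightarrow$(v). Let $\gamma=\beta_i-\beta_j$ be a root. The integers
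$(\beta_i|\gamma^\vee)>0$ and $(\beta_j|\gamma^\vee)<0$ differ by $2$. So the
first equals $1$, and $r_\gamma\beta_i=\beta_j$. As $|\gamma|>|\beta_i|$, the
angle $(i,j)$ is bad. Conversely, for a bad angle we have
$\beta_i-\beta_j=k\gamma$ with $k=(\beta_i|\gamma^\vee)\in\mathbb Z$. Since
$|\beta_i-\beta_j|\le2|\beta_i|<2|\gamma|$, we get $k=\pm1$.
\end{proof}

\begin{theorem}\label{max}
Let $(F,F_1)$ be a decomposition and let $\Delta$ be a root system on $F$. Then
$L_1\ne L$ or $L_1^\vee\ne L^\vee$. If the decomposition is minimal, then
$\Delta_1\subset\Delta$ or $\Delta_1^\vee\subset\Delta^\vee$ is a root
subsystem.
\end{theorem}

\begin{proof}
If $L_1=L$, then (i) fails, so some $\gamma=\beta_i-\beta_j$ is a root. The
coefficient of $\beta_i^\vee$ in $\gamma^\vee$ is $|\beta_i|^2/|\gamma|^2$,
which lies strictly between $0$ and $1$. Thus
$\gamma^\vee\in L^\vee\setminus L_1^\vee$.

Let the decomposition be minimal, and suppose that $\Delta_1$ is not a
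subsystem. By (i) and minimality, $W_F$ is generated by the reflections in the
roots of $\Delta^{re}\cap L_1$. These reflections preserve $L_1$. They also
meet every conjugacy class of reflections, because the classes are independent
in the abelianization of a Coxeter group. Hence $L_1=L$. The same argument
applies to $\Delta^\vee$, so the first assertion finishes the proof.
\end{proof}

\section{Non-maximal subgroups}\label{sall}

In this section $(F,F_1)$ is an arbitrary decomposition. We first see how
freely the root lengths on $F$ can be chosen. An edge is a {\it bridge} if it
lies on no cycle.

\begin{lemma}\label{shape}
Either every multiple edge of $\Sigma(F)$ is a bridge, or $n\ge3$ and
$\Sigma(F)$ is a cycle with exactly two multiple edges, both of the same kind.
In particular, $F$ carries a root system.
\end{lemma}

\begin{proof}
Let $n=2$. We show that $F$ has a right angle. If $d(v)$ is the number of tiles
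at a vertex $v$ of the tiling of $F_1$, then Euler's formula gives
$$\sum_{v\text{ interior}}(6-d(v))+\sum_{v\text{ on the boundary}}(3-d(v))=6.$$
Suppose that all angles of $F$ are at most $\frac\pi3$. Then the three corners
of $F_1$ contribute at most $2$ each, and all other terms are nonpositive. So
$d=1$ at the corners, and all angles at the other vertices equal $\frac\pi3$.
Every tile has an angle less than $\frac\pi3$. Hence it occupies a corner and
has two sides on the boundary of $F_1$. There are therefore only two tiles, and
$d=2$ at the ends of their common side. This contradicts $d\in\{1,3,6\}$.

Let $n\ge3$. A shortest cycle through a multiple edge has no chords and is
neither elliptic nor parabolic, so it is the whole diagram. In the list of
hyperbolic simplices \cite[\S6.9]{Hum}, the cycles with a multiple edge, other
than those allowed in the lemma, are
\begin{gather*}
(3,3,3,4),\quad(3,4,4,4),\quad(3,3,3,6),\quad(3,4,3,6),\\
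(3,3,3,3,4),\quad(3,3,3,3,3,4),\quad(4,4,4,4).
\end{gather*}
Here $m$ stands for the angle $\frac\pi m$. For each of these $F$ we show that
$F_1$ is congruent to $F$, which is impossible since $F_1$ has larger volume.

By a theorem of Vinberg (\cite[Th.~5]{V}, see also \cite{Dot}), the field
generated by the cyclic products $g_{i_1i_2}g_{i_2i_3}\cdots g_{i_ki_1}$ of the
Gram matrix of unit normals is a commensurability invariant of a hyperbolic
reflection group of finite covolume. For the first six cycles it is
$\mathbb Q(\sqrt d)$ with $d=2,2,3,6,2,2$, and for every other simplex with
$n\ge3$ it is $\mathbb Q$. The first simplex is compact and the second is not.
So each of the six is determined by its field, its dimension and whether it is
compact, and $F_1$ shares these with $F$.

For $(4,4,4,4)$, all vertices of $F$ are ideal and all angles are $\frac\pi2$
or $\frac\pi4$. The same then holds for $F_1$. So any three nodes of
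$\Sigma(F_1)$ span a path with two double edges, and $\Sigma(F_1)=\Sigma(F)$.
\end{proof}

\begin{lemma}\label{conflict}
Suppose that $(F,F_1)$ is not realizable. Then there are a root system $\Delta$
on $F$, a number $p\in\{2,3\}$ and four facets $1,2,3,4$ of $F_1$ such that
\begin{itemize}
\item[\rm(a)] the angles $(1,2)$ and $(3,4)$ equal $\frac\pi p$, and
$$|\beta_1|^2=|\beta_2|^2=1,\qquad|\beta_3|^2=|\beta_4|^2=p;$$
\item[\rm(b)] $\gamma=\beta_1-\beta_2$ and $\gamma'=(\beta_3-\beta_4)/p$ are
roots;
\item[\rm(c)] an isometry $g$ preserving $\Delta$ maps the span of
$\beta_3,\beta_4$ onto the span of $\beta_1,\beta_2$.
\end{itemize}
\end{lemma}

\begin{proof}
We always take equal lengths at the ends of a bold edge. For $n=2$, all mirrors
through an ideal vertex then have roots of the same length, so a zero angle is
never bad.

Consider a nonzero bisected angle $\frac\pi p$ of $F_1$. Its half is a multiple
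of an angle $\frac\pi m$ of a tile, where $m\in\{2,3,4,6\}$. So $p\in\{2,3\}$,
$m=2p$, and the half is itself an angle of a tile. Choose such a tile $wF$. Let
$s,t$ be the facets of $F$ which $w$ sends into a side of the angle and into
its bisector, and let $\alpha_s,\alpha_t$ be their simple roots. Then $st$ is a
multiple edge, and the angle is not bad exactly when $|\alpha_s|>|\alpha_t|$.
In this way each nonzero bisected angle prescribes an orientation of one
multiple edge of $\Sigma(F)$.

By Lemma~\ref{crit}, every root system on $F$ has a bad angle. If all multiple
edges are bridges, they can be oriented independently. So two angles prescribe
opposite orientations of the same edge. Take any $\Delta$, scaled so that the
squared lengths on this edge are $1$ and $p$. One of the two angles has short
sides and a long bisector, and the other has long sides and a short bisector.
This gives (a) and (b), and (c) holds with $g\in W_F$.

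Otherwise $\Sigma(F)$ is a cycle, cut into two arcs by its multiple edges. Take
squared length $1$ on one arc and $p$ on the other. An angle bad for $\Delta$
and an angle bad for $\Delta^\vee$ satisfy (a) and (b). Reversing both arcs
defines an isometry which preserves $\Delta$ and exchanges the two multiple
edges. Together with $W_F$, it gives (c).
\end{proof}

\begin{lemma}\label{twin}
Let $n\ge3$, and let $(i,j)$ be a bisected right angle of $F_1$. A node joined
to $i$ by a simple edge is also joined to $j$ by a simple edge.
\end{lemma}

\begin{proof}
For such a node $k$ we have $|\beta_k|=|\beta_i|=|\beta_j|$ in any root system
on $F$. So $k$ and $j$ are joined by a simple edge or not at all. In the second
case, the expression \eqref{int} for $\beta_k$ and $\beta_i-\beta_j$ would
equal $\frac12$.
\end{proof}

\begin{theorem}\label{main}
A decomposition is realizable if and only if it is not exceptional.
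\end{theorem}

\begin{proof}
Let the decomposition be exceptional, and let $\Delta$ be any root system on
$F$. By symmetry and scaling we may assume that $|\beta_1|^2=1$ and
$|\beta_3|^2=2$. We have $\beta_1-\beta_2=k\gamma$ with $\gamma\in\Delta$ and
$k\in\mathbb Z$. Since $(\beta_1-\beta_2|\beta_3^\vee)=-1$, we get $k=\pm1$. So
condition (iv) of Lemma~\ref{crit} fails.

Conversely, suppose that the decomposition is not realizable, and apply
Lemma~\ref{conflict}. Call an edge of $\Sigma(F_1)$ between $\{1,2\}$ and
$\{3,4\}$ a {\it cross edge}. For $i\in\{1,2\}$ and $j\in\{3,4\}$, the lengths
in (a) give $(\beta_i|\beta_j)=-\frac p2e_{ij}$, where $e_{ij}=1$ if $ij$ is an
edge and $e_{ij}=0$ otherwise. Hence
\begin{equation}\label{par}
(\gamma'|\gamma^\vee)=\frac{e_{14}+e_{23}-e_{13}-e_{24}}{p}\in\mathbb Z.
\end{equation}

{\it Step 1: no two cross edges have a common node.}
Otherwise three nodes carry two multiple edges. By (D1) and (D2), $n=3$ and
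these nodes span a parabolic diagram. It must be $\widetilde C_2$, so $p=2$.
Connectedness now requires at least three cross edges, and \eqref{par} gives
all four. Therefore $\gamma'$ is orthogonal to $\beta_1,\beta_2$, and $\gamma$
is orthogonal to $\beta_3,\beta_4$.

The orthogonal complement of $\beta_1,\beta_2$ is a plane of signature $(1,1)$.
It contains the isotropic vector $\delta=\beta_1+\beta_2+\beta_3\in L$. It also
contains the real roots $\gamma'$ and $g\gamma$, which have different lengths
and so are not proportional. Thus $r_{\gamma'}r_{g\gamma}$ is a nontrivial
hyperbolic rotation of this plane, and it multiplies $\delta$ by a positive
number other than $1$. This is impossible for an automorphism of $L$.

It follows from Step~1 and \eqref{par} that either there is no cross edge, or
$p=2$ and there are exactly two, which are disjoint. The second alternative
says that the decomposition is exceptional. It remains to exclude the first.

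{\it Step 2: there is a cross edge.}
Suppose not. Then $\Sigma(F_1)$ has at least five nodes, so it has no triple
edge by (D1) and (D2). All ratios of squared lengths are then powers of $2$, so
$p=2$. Take a shortest path $P$ between the two pairs, say from $1$ to $3$. It
misses $2$ and $4$, so it is elliptic. Its ends have different lengths, so it
has exactly one double edge. Thus one of its two end edges is simple. The rest
of the argument is symmetric in the two pairs, so let this edge be $y3$.

By Lemma~\ref{twin}, $y$ is joined to $4$. The diagram $P\cup\{4\}$ has a
double edge and a branch node $y$, so it is not elliptic. By (D1) it contains
every node except $2$, and it becomes elliptic when $1$ is deleted. Hence the
double edge is the edge of $P$ at $1$, since otherwise both the double edge and
the branch node would survive this deletion.

So there is no simple edge at $1$, and by Lemma~\ref{twin} there is none at
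$2$. Then $2$ is joined to an inner node of $P$ by a double edge. Deleting $3$
and $4$ now leaves a connected diagram with two double edges, contrary to (D1)
and (D2).
\end{proof}

\section{Exceptional decompositions}\label{sexc}

The diagram $\widetilde C_4$ is a path with angles
$\frac\pi4,\frac\pi3,\frac\pi3,\frac\pi4$. Join a sixth node by simple edges
either to its middle node or to both of its ends. We obtain a tree $\Sigma'$
and a hexagon $\Sigma''$. Both are diagrams of simplices in $\mathbb H^5$.

\medskip\noindent{\bf Example.}
Let $\e_1,\dots,\e_5$ be orthonormal, and let $|v|^2=1$ and
$(v|\e_i)=-\frac12$ for all $i$. The vectors
$$\e_1-\e_2,\quad\e_2-\e_3,\quad\e_3-\e_4,\quad\e_4-\e_5,\quad\e_5,\quad v$$
are the simple roots of a root system $\Delta$ on the simplex $F$ with Coxeter
symbol $[3,3,3,4,3]$. The roots
\begin{gather*}
\beta_1=\e_1,\qquad\beta_2=\e_5,\qquad
\beta_3=r_v(\e_4+\e_5)=2v+\e_4+\e_5,\\
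\beta_4=\e_4-\e_5,\qquad\beta_5=\e_3-\e_4,\qquad\beta_6=\e_2-\e_3
\end{gather*}
satisfy $(\beta_i|\beta_j)=-1$ for $ij=13,35,54,42,56$, and all other pairs are
orthogonal. So they define a simplex $F_1$ with diagram $\Sigma'$, and
$W_{F_1}\subsetneq W_F$. Up to scale, the only root systems on $F$ are $\Delta$
and $\Delta^\vee$. But
$$\beta_1-\beta_2=\e_1-\e_5\in\Delta,\qquad
\beta_3^\vee-\beta_4^\vee=2(v+\e_5)=(r_v\e_5)^\vee\in\Delta^\vee.$$
Thus $(F,F_1)$ is not realizable.

\begin{lemma}\label{two}
If $(F,F_1)$ is exceptional, then $n=5$ and $\Sigma(F_1)$ is $\Sigma'$ or
$\Sigma''$.
\end{lemma}

\begin{proof}
The nodes $1,2,3,4$ span a disconnected diagram, so $n\ge4$. By (D1) and (D2),
any edge from another node to one of them is simple. By Lemma~\ref{twin} and a
comparison of lengths, such a node is joined either to $1,2$ and not to $3,4$,
or to $3,4$ and not to $1,2$.

By connectedness and symmetry, we may assume that some node $x$ is joined to
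$1,2$. Then $3,1,x,2,4$ is the parabolic diagram $\widetilde C_4$. So $n=5$,
and any four nodes span an elliptic diagram.

The sixth node $y$ is not joined to $1,2$, since $1,x,2,y$ would contain a
cycle. If $y$ is joined to $3,4$, then it is not joined to $x$, since
$1,x,y,3$ would be a cycle. This gives $\Sigma''$. Otherwise $y$ is joined only
to $x$, and the edge is simple by (D2) applied to $1,2,x,y$. This gives
$\Sigma'$.
\end{proof}

\begin{theorem}\label{full}
For every decomposition $(F,F_1)$ there is a simplex $F_1'$ congruent to $F_1$
such that some root system on $F_1'$ is a root subsystem of a root system on
$F$. One can take $F_1'=F_1$ unless the decomposition is exceptional, and in
particular whenever $n\ne5$.
\end{theorem}

\begin{proof}
By Theorem~\ref{main} we may assume that $(F,F_1)$ is exceptional, and it
suffices to find a congruent $F_1'$ for which $(F,F_1')$ is a non-exceptional
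decomposition.

Keep the notation of the last proof, fix a root system on $F$, and let $x,y$
also denote the roots at those nodes. After rescaling, and dualizing if
necessary, there are orthonormal vectors $\e_1,\dots,\e_4$ with
$$\beta_1=\e_2,\quad\beta_2=\e_4,\quad\beta_3=\e_1-\e_2,\quad
\beta_4=\e_3-\e_4.$$
The reflections in these vectors and in $\beta_1-\beta_2$ generate all signed
permutations of the $\e_i$. Since the angle $(3,4)$ is also bisected, all the
vectors $\e_i$, $\e_i\pm\e_j$ and $\frac12(\pm\e_1\pm\e_2\pm\e_3\pm\e_4)$ are
normal to mirrors.

We have $|x|^2=1$ and $(x|\e_i)=-\frac12$ for all $i$. For $\Sigma'$ we have
$|y|^2=1$, $(y|x)=-\frac12$ and $(y|\e_i)=0$. For $\Sigma''$ we have $|y|^2=2$,
$(y|x)=0$, and the products $(y|\e_i)$ are $-1,0,-1,0$. Define six normals to
mirrors as follows:
$$
\begin{array}{c|cccccc}
&a_1&a_2&a_3&b_3&b_2&b_1\\ \hline
\Sigma'&\e_1-\e_2&\e_2-\e_3&\e_3-\e_4&\e_4&x&y\\
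\Sigma''&y&\e_3-\e_4&\e_1-\e_3&\frac12(-\e_1-\e_2+\e_3+\e_4)&\e_2&x
\end{array}
$$
In both rows $|a_i|^2=2$ and $|b_i|^2=1$. The products of consecutive vectors
are $-1,-1,-1,-\frac12,-\frac12$, and all other pairs are orthogonal. So both
rows form the symmetric diagram $[3,3,4,3,3]$.

For $a_1-a_3$ and $b_1-b_3$ the expression \eqref{int} equals $\frac12$. Hence
one of these two vectors is not normal to a mirror. Replacing each pair
$(a_i,b_i)$ by $(\sqrt2\,b_i,\,a_i/\sqrt2)$ preserves the Gram matrix of the
six vectors, so we may assume that it is $a_1-a_3$. The vectors
\begin{align*}
c&=r_{a_2}r_{a_3}b_3=a_2+a_3+b_3,\\
z&=r_{b_1}r_{b_2}r_{b_3}r_{a_3}a_2=c+b_3+2b_2+2b_1
\end{align*}
are normal to mirrors, with $|c|^2=1$ and $|z|^2=2$. The sequence
$a_1,c,b_2,b_3,a_3$ has consecutive products $-1,-\frac12,-\frac12,-1$, and its
other pairs are orthogonal. So it forms $\widetilde C_4$. The only nonzero
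products of its members with $b_1$ and $z$ are
$$(b_1|b_2)=-\tfrac12,\qquad(z|a_1)=(z|a_3)=-1.$$
Adding $b_1$ therefore gives $\Sigma'$, and adding $z$ gives $\Sigma''$. The
appropriate choice defines a simplex $F_1'$ which is congruent to $F_1$ and
bounded by mirrors.

The only double edges of $\Sigma(F_1')$ are $a_1c$ and $a_3b_3$. If $(F,F_1')$
were exceptional, the angle $(a_1,a_3)$ or the angle $(a_1,b_3)$ would be
bisected. The first is not, by our assumption. The second is not, by
Lemma~\ref{twin} applied to the node $b_2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Dot} E.~Dotti, {\it On the commensurability of hyperbolic Coxeter
groups}, arXiv:2101.10024.

\bibitem{Dou} A.~Douglas, {\it Finite root sums in symmetrizable Kac--Moody
algebras}, arXiv:2610.15923.

\bibitem{DL} M.~J.~Dyer, G.~I.~Lehrer, {\it Reflection subgroups of finite and
affine Weyl groups}, Trans. Amer. Math. Soc. 363 (2011), 5971--6005.

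\bibitem{Dyn} E.~B.~Dynkin, {\it Semisimple subalgebras of semisimple Lie
algebras}, Amer. Math. Soc. Transl. (2) 6 (1957), 111--244.

\bibitem{FN} A.~J.~Feingold, H.~Nicolai, {\it Subalgebras of hyperbolic
Kac--Moody algebras}, Contemp. Math. 343 (2004), 97--114.

\bibitem{F1} A.~Felikson, {\it Coxeter decompositions of hyperbolic simplices},
Sb. Math. 193 (2002), 1867--1888.

\bibitem{F2} A.~Felikson, {\it Coxeter decompositions of hyperbolic
tetrahedra}, arXiv:math/0212010.

\bibitem{FT} A.~Felikson, P.~Tumarkin, {\it Hyperbolic subalgebras of
hyperbolic Kac--Moody algebras}, arXiv:1012.1046.

\bibitem{HKV} I.~Habib, D.~Kus, R.~Venkatesh, {\it Root generated subalgebras
of symmetrizable Kac--Moody algebras}, arXiv:2311.12583.

\bibitem{Hum} J.~E.~Humphreys, {\it Reflection groups and Coxeter groups},
Cambridge Univ. Press, 1990.

\bibitem{Kac} V.~G.~Kac, {\it Infinite-dimensional Lie algebras}, 3rd ed.,
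Cambridge Univ. Press, 1990.

\bibitem{KS} E.~Klimenko, M.~Sakuma, {\it Two-generator discrete subgroups of
${\rm Isom}(\mathbb H^2)$ containing orientation-reversing elements}, Geom.
Dedicata 72 (1998), 247--282.

\bibitem{RRV} K.~N.~Raghavan, K.~Roy, S.~Viswanath, {\it On $\pi$-systems of
symmetrizable Kac--Moody algebras}, arXiv:2605.00469.

\bibitem{T} P.~Tumarkin, {\it Maximal rank root subsystems of hyperbolic root
systems}, arXiv:math/0301086. Statements and numbering refer to the arXiv text.

\bibitem{V} E.~B.~Vinberg, {\it Rings of definition of dense subgroups of
semisimple linear groups}, Math. USSR Izv. 5 (1971), 45--55.

\end{thebibliography}

\end{document}
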